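# Uncoupled dynamics with finite-dimensional memory do lead to Nash equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Mas-Colell showed that uncoupled differential equations on the space of mixed strategies do not lead to Nash equilibrium. Auxiliary states are known to help locally, when the dynamic is tuned to the game. We show that one deterministic, autonomous, uncoupled dynamic converges to an exact Nash equilibrium in every finite game of a given size, from every initial state. Its state space is compact, which makes it robust to disturbances. A second, smooth dynamic has the same convergence guarantee when each player observes only her own payoff vector. With scalar payoff feedback and bounded trajectories, this guarantee is impossible.

## 1. Problem and results

Fix a *format*: $n\ge2$ players with $k_i\ge2$ actions each. Let $\Delta_i$ be player $i$'s simplex, $d=\sum_i k_i$, and $X=\prod_i\Delta_i\subset\mathbb R^d$. For a game $u$, define the payoff vectors and regrets
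$$P_i(x)=\big(u_i(b,x_{-i})\big)_{b\le k_i},\qquad R_{ib}(x)=u_i(b,x_{-i})-u_i(x).$$
A profile is an $\varepsilon$-equilibrium if all regrets are at most $\varepsilon$. It is a Nash equilibrium if this holds for $\varepsilon=0$.

A *dynamic* is an autonomous system
$$(\dot x_i,\dot\zeta_i)=F_i(x_i,\zeta_i,I_i),\qquad i=1,\dots,n.$$
The private memory $\zeta_i$ lies in a closed subset $Z_i$ of a Euclidean space, $F_i$ is locally Lipschitz, and $\Delta_i\times Z_i$ is forward invariant. Both $F_i$ and $Z_i$ depend only on $i$ and the format.

The dynamic is *uncoupled* if the input is $I_i=(x,u_i)$, the current profile and the player's own payoff function. It is *payoff-based* if $I_i=P_i(x)$. It is **universal** if, for every game of the format and every initial state, $x(t)$ converges to a single Nash equilibrium.

**Theorem 1.** Every format has a universal uncoupled dynamic with compact memory spaces of dimension $O(nd)$. Every Nash equilibrium is a constant path of play for suitable initial memories.

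**Corollary 2.** Let $F(s,u)$ be the vector field of Theorem 1. For every $\varepsilon>0$ there are $T,\delta>0$ with the following property. Let $u(t)$ be a path of games with payoffs in $[-1,1]$ and $s(t)$ a path of states, both absolutely continuous, with
$$|\dot u|\le\delta,\qquad |\dot s-F(s,u)|\le\delta .$$
Then in every time interval of length $T$, $x(t)$ is an $\varepsilon$-equilibrium of $u(t)$ outside a set of measure at most $\varepsilon T$.

**Theorem 3.** Every format has a universal payoff-based dynamic of class $C^\infty$ in which every trajectory, memory included, converges to a rest point.

**Proposition 4.** Suppose $I_i=(x,u_i(x))$, so that players see the profile but only their scalar payoff. Then a universal dynamic has no bounded trajectory.

None of these statements assumes that the game is generic or that its equilibria are isolated.

## 2. Previous results and sources of ideas

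**Deterministic uncoupled dynamics.** Hart and Mas-Colell [2] proved that, without memory, no uncoupled $C^1$ dynamic makes the equilibrium globally attracting and hyperbolically stable in all games with a unique equilibrium. Shamma and Arslan [3] stabilized their counterexample locally by adding auxiliary states.

The strongest general result I know is due to Toonsi and Shamma [4, 5]. For each regular, completely mixed equilibrium, some payoff-based dynamic, *chosen for that game*, converges to it *locally*. They also construct two games whose mixed equilibria cannot both be locally stabilized by one higher-order dynamic, and conclude that such dynamics lack universality. Later work treats contractive games and further limits of linear auxiliary systems [6].

Theorems 1 and 3 reverse the order of the quantifiers, make convergence global, and remove all regularity assumptions. They assert convergence rather than Lyapunov stability. They are therefore consistent with [5] and with the topological obstructions in [7, 8], and they show that those obstructions do not extend to convergence of play.

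**Other models.** Randomized discrete-time rules can reach approximate equilibria [9]. With a prescribed annealing schedule they reach exact equilibria, in generic games when only realized payoffs are observed [10]. Convergence from arbitrary memory states is known in discrete time for pure equilibria [11]. Dynamics that may use the whole game are studied in [12]. The title of [13], whose full text I have not seen, announces efficiently computable, globally convergent updates. I claim no priority for dynamics with access to the whole game.

**Method.** The architecture comes from Tang and Wang's work on optimal output consensus [1]. There, an initialization-free *signal generator* minimizes a sum of private costs, and the physical outputs track it. A nondecreasing *dynamic gain* absorbs unknown constants, and only part of the state is required to reach a target.

Here the private costs measure regret. Two new difficulties arise: their sum is nonconvex, and there is no communication network. I also borrow gain-driven dense search from Mårtensson [14], signalling through play from [9], and the gating of differential equations by bump functions from Branicky [15].

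## 3. Proof of Theorem 1

Each player can divide $u_i$ by $\max(1,\|u_i\|_\infty)$, so assume payoffs lie in $[-1,1]$. Put
$$f_i=\sum_b (R_{ib})_+^4,\qquad \rho_i=f_i^{1/4},\qquad \Phi=\sum_i f_i,\qquad \rho=\Phi^{1/4}.$$
The zeros of $\Phi$ in $X$ are the Nash equilibria, and there is at least one.

In this section $C$ denotes constants depending only on the format. The functions $\rho_i,\rho$ are $C$-Lipschitz on $X$, and
$$|\nabla f_i|\le C\rho^3,\qquad |\nabla^2f_i|\le C\rho^2 .$$
Choose $K$ so that $\nabla\Phi$ is $(K-1)$-Lipschitz on $X$ for all games. Let $\Pi$ and $\Pi_i$ be the Euclidean projections onto $X$ and $\Delta_i$.

### 3.1 The dynamic

There are two parameters $\eta,\kappa\in(0,1]$. They are chosen small, in that order, depending only on the format.

**Search variables.** Player 1 stores a gain $\theta\in\mathbb R/7\mathbb Z$ and angles $\gamma\in(\mathbb R/2\pi\mathbb Z)^d$. Her candidate profile is $c=\Pi(\cos\gamma_1,\dots,\cos\gamma_d)$. Fix $\omega\in\mathbb R^d$ with $\omega_1,\dots,\omega_d,2\pi$ rationally independent. Fix nonnegative, Lipschitz, 7-periodic functions $\lambda,h,\chi$ such that:

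- $\lambda>0$ on $(0,4)$, $\lambda=1$ on $[1,3]$, and $\lambda=0$ on $[4,7]$;
- $h=1$ on $[3,4]$, and $h=0$ on $[0,2]\cup[5,7]$;
- $\chi$ is supported in $[5,6]$ and has integral 1 over a period.

**Signalling.** Player $j$ forms
$$g_j=\big(\nabla f_j(x)+\mathbf 1_{j=1}K\lambda(\theta)(x-c),\ \rho_j(x)^3\big)\in\mathbb R^{d+1}.$$
Her message is $m_j=\eta(g_j^+,g_j^-)\in\mathbb R_+^M$, where $g_j^\pm$ are the positive and negative parts and $M=2d+2$. For $m=(m_j)_j$, a fixed linear map $B$ satisfies
$$Bm=\eta G(x),\qquad G(x):=\nabla\Phi(x)+K\lambda(\theta)(x-c).$$

She stores a reference strategy $r_j\in\Delta_j$ and an angle $\alpha_j$ with $\dot\alpha_j=1$. With $\nu_j=\sum_\ell m_{j\ell}$ and $\sigma_j=\sum_{\ell=1}^M m_{j\ell}\cos(\ell\alpha_j)$, she plays
$$\dot x_j=(1-2\nu_j)r_j+(\nu_j+\sigma_j)\mathbf e_1+(\nu_j-\sigma_j)\mathbf e_2-x_j. \tag{1}$$
For small $\eta$ we have $|\sigma_j|\le\nu_j\le1/2$, so $\Delta_j$ is invariant.

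**Listening.** Define
$$\xi_j=\big(x_{j1},\ (1-2\nu_j)r_{j1}+\nu_j,\ (m_{j\ell}e^{\mathrm i\ell\alpha_j})_\ell\big)\in\mathbb R^2\times\mathbb C^M .$$
By (1), $\dot\xi_j=S\xi_j+O(|\dot r|+|\dot m|)$, where $S$ is the real-linear map
$$S(y,s,w)=\Big(-y+s+\sum_\ell\operatorname{Re}w_\ell,\ 0,\ (\mathrm i\ell w_\ell)_\ell\Big).$$
The system $\dot\xi=S\xi$ is observable from its first coordinate. Indeed, $y\equiv0$ forces $s+\sum_\ell\operatorname{Re}(w_\ell e^{\mathrm i\ell t})\equiv0$, and hence $s=0$ and $w=0$.

By pole placement and Lyapunov's theorem, there are a vector $J$ and an inner product for which $A\xi:=S\xi-J\xi^{(1)}$ satisfies $\langle\xi,A\xi\rangle\le-\|\xi\|^2$. Here $\xi^{(1)}$ is the first coordinate. For every $j$, including $j=i$, player $i$ runs the observer
$$\dot{\hat\xi}_{ij}=A\hat\xi_{ij}+Jx_{j1}. \tag{2}$$
Its state lies in a fixed ball about the origin that has radius at least $\|J\|$ and contains all possible values of $\xi_j$. This ball is invariant. The moduli of the complex coordinates of her observers form her estimate $\hat m^i$ of $m$.

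**Generator and gain.** The remaining equations are
$$\dot r_i=\Pi_i\big(r_i-\eta(B\hat m^i)_i\big)-r_i,\qquad
\dot\theta=\kappa|\hat m^1|^{4/3}+h(\theta),\qquad
\dot\gamma=\chi(\theta)\dot\theta\,\omega. \tag{3}$$

The system is uncoupled, has a compact state space, and is Lipschitz jointly in the state and the game. Each memory has dimension $O(nd)$. If $x=r$ is an equilibrium, $\theta=6$, and the observers are exact, then only the angles $\alpha_j$ move. It remains to prove universality.

### 3.2 Estimates

Write $v=\dot r$, $z=|x-r|$, and $E=(\sum_{i,j}\|\hat\xi_{ij}-\xi_j\|^2)^{1/2}$. These quantities are bounded by $C$, and $|\hat m^i-m|\le CE$. From (1)–(3), almost everywhere,
$$v=\Pi\big(r-\eta^2G(r)+q\big)-r,\qquad |q|\le C\eta E+\eta^2|G(x)-G(r)|, \tag{4}$$
$$|v|\le C\eta(|m|+E),\qquad |\dot x|\le z+C|m|,\qquad |\dot m|\le C\eta(|\dot x|+\dot\theta), \tag{5}$$
$$\dot z\le-z+C|m|+|v|,\qquad \dot E\le-E+C(|v|+|\dot m|). \tag{6}$$

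The first lemma says that a good candidate pulls the whole system close to an equilibrium.

**Lemma 5.** For small $\eta$, one can choose $\kappa$ so that the following holds. Let $x^*$ be an equilibrium, and suppose $\theta$ crosses $[1,4]$ with $|c-x^*|\le\delta$, where $0<\delta\le1$. When $\theta$ reaches 4,
$$|r-x^*|+z+E\le C_\eta\delta,$$
where $C_\eta$ depends only on $\eta$ and the format.

*Proof.* The candidate $c$ is constant during the crossing. Put $y=|r-x^*|$. Since $\nabla f_j$ and $\rho_j$ vanish at $x^*$, we have $|m|\le C\eta(y+z+\delta)$.

While $\theta\in[1,3]$, we have $|\dot m|\le C\eta|\dot x|$. Also, $G$ is 1-strongly monotone and $2K$-Lipschitz, with $|G(x^*)|\le K\delta$. For small $\eta$, the map $\mathrm{id}-\eta^2G$ is therefore a $(1-\eta^2/2)$-contraction. Equations (4)–(6) give
$$\begin{aligned}
\dot y&\le-\tfrac12\eta^2y+C(\eta^2\delta+\eta E+\eta^2z),\\
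\dot E&\le-\tfrac12E+C(\eta z+\eta^2y+\eta^2\delta),\\
\dot z&\le-\tfrac12z+C\eta(y+\delta+E).
\end{aligned}$$
For small $\eta$, the sum $U=y+\eta^{1/2}E+\eta^{5/4}z$ satisfies $\dot U\le-\eta^2U/4+C\eta^2\delta$. Measuring time from $\theta=1$,
$$U(t)\le C(e^{-\eta^2t/4}+\delta).$$
These constants do not involve $\kappa$.

On $[1,2]$ we have $h=0$, so $\dot\theta\le C\kappa(|m|+E)$. If crossing $[1,2]$ takes time $T$, integration gives $1\le\kappa C'_\eta(1+\delta T)$. Choose $\kappa\le1/(2C'_\eta)$. Then $T\ge1/\delta$, so $U\le C_\eta\delta$ when $\theta$ reaches 3.

Crossing $[3,4]$ takes time at most 1. During it, $|\dot m|\le C(|\dot x|+|x-c|)$. By (5) and (6), $Y=y+z+E$ satisfies $\dot Y\le C(Y+\delta)$. Gronwall's inequality finishes the proof. ∎

We next use the nonsmooth Łojasiewicz inequality [16, Theorem 3.1]. Applied to the semialgebraic function $\Phi$ restricted to $X$, and combined with compactness, it gives the following. For each game there are $\varepsilon_0,C_u>0$ and $\vartheta\in[1/2,1)$ such that
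$$\Phi(y)^\vartheta\le C_u\operatorname{dist}\big(0,\nabla\Phi(y)+N_X(y)\big)\quad\text{whenever }y\in X,\ \Phi(y)\le\varepsilon_0. \tag{7}$$
Here $N_X$ is the normal cone. Constants $C_u$ may depend on the game and on $\eta$. Set
$$W=E+z^2,\qquad V=\eta^2\Phi(r)+\eta W^2.$$

**Lemma 6.** Let $\eta$ be small, depending only on the format. For each game there is $V_0>0$ such that the following holds. If $\theta\in[4,7]$ throughout a time interval starting at $t_0$, and $V(t_0)\le V_0$, then over that interval
$$\int\big(|v|+|\hat m^1|^{4/3}\big)\,dt\le C_uV(t_0)^{1-\vartheta}.$$

*Proof.* Here $G=\nabla\Phi$. Abbreviate $\rho=\rho(r)$ and $\Phi=\Phi(r)=\rho^4$. The derivative bounds on $f_i$, together with $2\rho^2z\le\Phi+z^2$, give
$$|m|\le C\eta(\rho+z)^3,\qquad |G(x)-G(r)|\le C(\rho+z)^2z\le C(\Phi+z^2),$$
$$|\dot m|\le C\eta(\rho+z)^2\big(z+(\rho+z)^3\big)\le C\eta(\Phi+z^2).$$
This is the reason for using fourth powers: the errors caused by signalling are of order $\Phi$, which (7) will dominate.

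By (6), $\frac{d}{dt}z^2\le-z^2+C(|m|^2+|v|^2)$. Hence, for small $\eta$,
$$\dot W\le-\tfrac12W+C(|v|+\Phi),\qquad |q|\le C\eta(W+\Phi).$$
By (4),
$$-\eta^2\nabla\Phi(r)+q-v\in N_X(r+v). \tag{8}$$
Pairing this vector with $r-(r+v)$ gives $\eta^2\dot\Phi\le-|v|^2+q\cdot v\le-\frac12|v|^2+\frac12|q|^2$. For small $\eta$ we conclude that
$$\dot V\le-\tfrac14|v|^2-\tfrac14\eta W^2+C\Phi^2. \tag{9}$$

Now fix $\eta$ and the game, and put $Q=|v|+W$. If $V$ is small, then so are $|v|$ and $\Phi(r+v)$. Then (7) and (8) give $\Phi(r+v)^\vartheta\le C_u(|v|+|q|)$. Since $\Phi\le C(\Phi(r+v)+|v|^4)$, it follows that $\Phi^\vartheta\le C_u(Q+\Phi)$.

Because $\vartheta<1$, the last term can be absorbed when $V$ is small. Thus
$$\Phi^\vartheta\le C_uQ,\qquad \Phi^2\le C_u\Phi^{2-2\vartheta}Q^2,\qquad V^\vartheta\le C_uQ.$$
By (9), there is $V_0>0$ such that these bounds and $\dot V\le-Q^2/C_u$ hold whenever $V\le2V_0$. So $V$ stays at most $V_0$, and
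$$\tfrac{d}{dt}V^{1-\vartheta}\le-Q/C_u\quad\text{while }V>0.$$
If $V$ reaches 0, it stays there and $Q=0$. Therefore $\int Q\le C_uV(t_0)^{1-\vartheta}$. Finally,
$$|\hat m^1|^{4/3}\le C(|m|+E)^{4/3}\le C(\Phi+W)\le C_uQ.\qquad∎$$

### 3.3 Convergence

Fix a game, an equilibrium $x^*$, and a trajectory. Lift $\theta$ to a nondecreasing real function.

*The gain is bounded.* Suppose it is not. Each full cycle of $\theta$ adds exactly $\omega$ to $\gamma$. By Kronecker's theorem, for every $\delta>0$ some crossing of $[1,4]$ has $|c-x^*|\le\delta$. By Lemma 5, that crossing ends with $V\le C_u\delta^2$.

For small $\delta$, Lemma 6 then gives $\kappa\int|\hat m^1|^{4/3}<1$ over the ensuing stay in $[4,7]$. But $h=0$ on $[5,7]$, so crossing that interval requires this integral to be at least 2. This is a contradiction.

*The errors vanish.* We now know that $\theta\to\theta_\infty$ and that $c$ converges. Since $\dot\theta$ is integrable and Lipschitz in time, $\dot\theta\to0$. Thus $\hat m^1\to0$ and $h(\theta_\infty)=0$. In particular $|m|\le CE+o(1)$, and (5)–(6) give
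$$\dot z\le-z+CE+o(1),\qquad \dot E\le-E+C\eta(z+E)+o(1).$$
The upper limits satisfy $\bar z\le C\bar E$ and $\bar E\le C\eta(\bar z+\bar E)$, so both vanish for small $\eta$. Hence $m\to0$, which implies
$$\Phi(x)\to0,\qquad \lambda(\theta)(x-c)\to0,\qquad V\to0.$$

*The profile converges.* Since $h(\theta_\infty)=0$, the limit $\theta_\infty$ lies in $(0,3)$ or in $(4,7]$, modulo 7. In the first case $\lambda(\theta_\infty)>0$, so $x$ converges to $\lim c$. In the second case $\theta$ eventually stays in $[4,7]$. Lemma 6 then gives $\int|\dot r|<\infty$, so $r$ and $x$ converge. In both cases the limit is a zero of $\Phi$. This proves Theorem 1. ∎

### 3.4 Proof of Corollary 2

Adjoin the game to the state with $\dot u=0$. This gives a Lipschitz system on a compact set. The largest regret $R\in[0,2]$ is continuous and tends to 0 along every trajectory.

Every point therefore has a time $t\ge1$ for which the average of $R$ over $[0,t]$ is below $\varepsilon^2/3$. The same time works in a neighbourhood of the point. By compactness, these times can be chosen below a common bound $T_0$.

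Cut any trajectory of length $T$ into such pieces and a remainder of length at most $T_0$. The average of $R$ is at most $\varepsilon^2/3+2T_0/T$. Take $T=6T_0/\varepsilon^2$.

For small $\delta$, Gronwall's inequality keeps every perturbed path of length $T$ so close to a true trajectory that its average is at most $\varepsilon^2$. Markov's inequality gives the claim. ∎

## 4. Proof of Theorem 3

Players can no longer see one another, and some may have no influence on others. The signal generator is now a finite protocol, executed through vanishing perturbations of play. The dynamic gain lets the players' timing synchronize from any initial state. Notation in this section is independent of Section 3.

We use the following standard facts [17].

- First-order definitions over the reals produce semialgebraic sets, and choices from semialgebraic families can be made semialgebraically.
- A semialgebraic map is continuous on each stratum of some finite semialgebraic stratification in which a stratum meeting the closure of another has smaller dimension than that other.
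- A semialgebraic function that tends to 0 as $t\downarrow0$ is $O(t^\alpha)$ for some $\alpha>0$.

### 4.1 A finite protocol and its smoothing

**Lemma 7.** There are $L$ and semialgebraic maps $\sigma_i^\ell:(\mathbb R^{k_i})^{\ell-1}\to\Delta_i$, $1\le\ell\le L$, depending only on the format, such that in every game the recursion
$$y_i^\ell=\sigma_i^\ell\big(P_i(y^1),\dots,P_i(y^{\ell-1})\big)$$
ends at a Nash equilibrium $y^L$.

*Proof.* First play all pure profiles in a fixed order, so that each player $i$ learns $u_i$. Write $j\to i$ if $P_i$ depends on $x_j$. Player $i$ now knows her incoming arrows.

Player $j$ can broadcast a number $\mu\in[0,1]$ as follows. For each pair of pure profiles $a,a'$ differing only in her action, the profile $(1-\mu)a+\mu a'$ is played. Only $j$ needs to know $\mu$. Player $i$ observes $P_i(a)+\mu(P_i(a')-P_i(a))$, and so recovers $\mu$ if $j\to i$.

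Encode real numbers by a semialgebraic bijection $\mathbb R\to(0,1)$, and encode "unknown" by 0. In each of $n-1$ sweeps, every player broadcasts her current table of all payoff entries. Afterwards, $i$ knows $u_j$ for every $j$ with a directed path to $i$.

Process the strongly connected components of the arrow graph in topological order. The payoffs of a component depend only on its own members and on the components with arrows into it. Assign it the lexicographically smallest equilibrium of the resulting finite game. This defines an equilibrium of $u$, and player $i$ can compute her part from what she knows. She plays it at step $L$.

All these maps are first-order definable on the histories that can occur. Extend them by constants elsewhere. ∎

These maps may be discontinuous. The next lemma approximates them at every point, including the discontinuities.

**Lemma 8.** Let $\sigma:\mathbb R^N\to\Delta_i$ be semialgebraic and let $\delta_m\downarrow0$. There are smooth maps $\sigma_m:\mathbb R^N\to\Delta_i$ with $\sup|D^k\sigma_m|\le C_k\delta_m^{-k}$ such that, for each $p$ and some $\alpha=\alpha(p)>0$,
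$$\sup_{|p'-p|\le\delta_m}|\sigma_m(p')-\sigma(p)|=O(\delta_m^\alpha).$$

*Proof.* Stratify $\mathbb R^N$ as above. Given $p''$, choose a point $\pi$ of the open ball $B(p'',3\delta_m)$ in a stratum of least dimension among those meeting the ball. Make the choice semialgebraically, and put $\tilde\sigma_m(p'')=\sigma(\pi)$. Let $\sigma_m$ be the convolution of $\tilde\sigma_m$ with a standard mollifier of radius $\delta_m$. It has the required range and derivative bounds.

Let $p$ lie in the stratum $S$. For large $m$, every other stratum meeting $B(p,5\delta_m)$ has $p$ in its closure, and so has larger dimension than $S$. If $|p''-p|\le2\delta_m$, then
$$p\in B(p'',3\delta_m)\subset B(p,5\delta_m),$$
so the chosen point $\pi$ lies in $S$.

The function $t\mapsto\sup\{|\sigma(\pi)-\sigma(p)|:\pi\in S,\ |\pi-p|\le t\}$ is semialgebraic and tends to 0. Hence $|\tilde\sigma_m(p'')-\sigma(p)|=O(\delta_m^\alpha)$, uniformly over these $p''$. Averaging preserves this bound. ∎

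Apply Lemma 8 to $\sigma_i^\ell$ with
$$\delta_{m,\ell}=\exp\big(-m^{1/(\ell+1)}\big),$$
obtaining maps $\sigma_{im}^\ell$. For $\ell=1$ these are constants. Their derivatives of any fixed order are bounded by $e^{o(m)}$. Moreover, $\delta_{m,\ell}^\alpha=o(\delta_{m,\ell'})$ whenever $\ell<\ell'$ and $\alpha>0$.

### 4.2 The dynamic

Player $i$ observes $p_i=P_i(x)$. She stores a reference $r_i\in\Delta_i$, an activity level $a_i\ge0$, a gain $\theta_i\ge0$, and registers $q_i^{\ell\nu}\in\mathbb R^{k_i}$ for $\ell<L$ and $1\le\nu\le n$.

Let $\psi(s)=e^{-1/s}$ for $s>0$, and $\psi(s)=0$ otherwise. Put $w(a)=\psi(2a)$. Define
$$D_i=\sum_b\psi(p_{ib}-x_i\cdot p_i-a_i),\qquad \dot\theta_i=D_i,\qquad
\dot a_i=-a_i^2w(a_i)^2+\Big(\frac{D_i^2}{1+\theta_i}\Big)^3. \tag{10}$$

For $m\ge1$, let $\varepsilon_{m\nu}=\nu/(nm^2)$. Lagrange interpolation gives weights $\Lambda_{m\nu}=O(m^{2n})$ with
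$$\sum_{\nu=1}^n\Lambda_{m\nu}Q(\varepsilon_{m\nu})=Q(1)$$
for every polynomial $Q$ of degree at most $n-1$. Set
$$\hat p_{im}^\ell=\sum_\nu\Lambda_{m\nu}q_i^{\ell\nu},\qquad
Y_{im}^\ell=\sigma_{im}^\ell(\hat p_{im}^1,\dots,\hat p_{im}^{\ell-1}).$$

Call $[m,m+1]$ *round* $m$. Divide it into $n(L-1)+1$ equal slots. Label them by the pairs $(\ell,\nu)$ in lexicographic order, followed by one final slot. Let $\beta:\mathbb R\to[0,1]$ be smooth and periodic with the slot length. Take it to be 0 near slot endpoints and 1 on the middle third of each slot.

Put $w_i=w(a_i)\beta(1/a_i)$. When $1/a_i$ lies in slot $(\ell,\nu)$ of round $m$, set
$$\dot x_i=w_i\big(r_i+\varepsilon_{m\nu}(Y_{im}^\ell-r_i)-x_i\big),\qquad
\dot q_i^{\ell\nu}=w_i(p_i-q_i^{\ell\nu}). \tag{11}$$
In the final slot, set
$$\dot r_i=w_i(Y_{im}^L-r_i). \tag{12}$$
All unspecified derivatives of $x_i,r_i,q_i$ are zero, including when $a_i=0$ or $a_i>1$.

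The field is smooth across slot boundaries. In round $m$, each derivative of the right sides of (11)–(12) is bounded by $e^{-m/2+o(m)}$, locally uniformly in the other variables. So the field is also $C^\infty$ at $a_i=0$.

The state space is invariant. The registers stay bounded because $p_i$ is bounded, and $0\le D_i\le k_i$. Hence solutions exist for all positive time.

Fix a game and a trajectory; constants may now depend on both. Call player $i$ *awake* if $a_i$ is ever positive. By (10), it then stays positive.

If $i$ is not awake, her state is constant and $D_i\equiv0$. She therefore plays a best response at all times. If no player is awake, the theorem holds for this trajectory. Assume from now on that some player is awake.

### 4.3 Synchronization

**Lemma 9.** Every awake player satisfies $1/a_i(t)=\log t+o(1)$.

*Proof.* Let $K_i=(D_i^2/(1+\theta_i))^3$. Then
$$\int_0^\infty K_i\,dt\le k_i^5\int_0^\infty(1+\theta)^{-3}\,d\theta<\infty.$$
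The function $a_i-\int_0^tK_i$ is nonincreasing and bounded below, so $a_i$ converges. By (10), its limit is 0.

For awake players and large $t$, put $\tau_i=e^{1/a_i}=w(a_i)^{-2}$, and let $\tau$ be the minimum of these. Then $\tau\to\infty$ and
$$\dot\tau_i=1-\tau_i(\log\tau_i)^2K_i\le1. \tag{13}$$
Both $|\dot x|$ and $-\dot a_i$ are bounded above by $C\tau^{-1/2}$. Since $\psi'$ is bounded and nonnegative, $\dot D_i\le C_1\tau^{-1/2}$ for some $C_1>0$.

Fix a large $t$, and let $T=D_i(t)\tau(t)^{1/2}/(4C_1)$. Then $T=O(\tau(t)^{1/2})=O(\sqrt t)$. By (13), $\tau\ge\tau(t)-T\ge\tau(t)/4$ on $[t-T,t]$. Consequently $D_i\ge D_i(t)/2$ on that interval. Integrating $\dot\theta_i=D_i$ gives
$$\theta_i(t)\ge\frac{D_i(t)^2\tau(t)^{1/2}}{8C_1},\qquad\text{so}\qquad K_i\le C\tau^{-3/2}.$$

Apply (13) to an index attaining the minimum. For almost all large $t$,
$$\dot\tau\ge1-C\tau^{-1/2}\log^2\tau\ge\tfrac12.$$
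Thus eventually $t/3\le\tau\le\tau_i\le t+C$. Now (13) gives $\dot\tau_i=1-O(t^{-1/2}\log^2t)$ for every awake $i$. Hence $\tau_i/t\to1$. ∎

### 4.4 Convergence

Let $A$ be the set of awake players. Define a game $\tilde u$ by $\tilde u_i(y)=u_i(y_A,x_{A^c})$ for $i\in A$, and $\tilde u_i=0$ otherwise. Here $x_{A^c}$ is the constant profile of the other players. Let $y^1,\dots,y^L$ be the profiles of Lemma 7 for $\tilde u$. Its payoff vectors $\tilde P_i$ depend only on the coordinates in $A$.

Take $m$ large, and consider the times at which $\log t$ lies in a given slot of round $m$. By Lemma 9, and because $\beta$ vanishes near slot endpoints, awake players execute only that slot's instruction. The targets for $x_i$ and $r_i$ in (11)–(12) are constant during the slot.

Each half of the slot contains a time interval of length at least $ce^m$ on which every awake player has $w_i\ge ce^{-m/2}$, for a constant $c>0$. Put $\epsilon_m=\exp(-c^2e^{m/2})$. Throughout the second half, the moving variable $x_i$ or $r_i$ is within $O(\epsilon_m)$ of its target. At the end of slot $(\ell,\nu)$, therefore,
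$$q_i^{\ell\nu}=\tilde P_i\big(r+\varepsilon_{m\nu}(Y_m^\ell-r)\big)+O(\epsilon_m).$$

Both $r$ and $Y_m^\ell$ are constant over the $n$ slots with first label $\ell$. The map $\varepsilon\mapsto\tilde P_i(r+\varepsilon(Y_m^\ell-r))$ is a polynomial of degree at most $n-1$. After these slots, and for the rest of the round,
$$\hat p_{im}^\ell=\tilde P_i(Y_m^\ell)+O(m^{2n}\epsilon_m). \tag{14}$$

We claim that, whenever $Y_{im}^\ell$ is used,
$$Y_{im}^\ell=y_i^\ell+O(\delta_{m,\ell}^\alpha)\qquad(i\in A) \tag{15}$$
for some $\alpha>0$. This is immediate for $\ell=1$. If it holds at all earlier steps, then (14) shows that the argument of $\sigma_{im}^\ell$ is within $o(\delta_{m,\ell})$ of the fixed point $(\tilde P_i(y^1),\dots,\tilde P_i(y^{\ell-1}))$. Lemma 8 gives (15).

By (12) and (15), round $m$ ends with $r_i=y_i^L+o(m^{-2})$. All strategy targets in round $m+1$ are therefore within $O(m^{-2})$ of $y_i^L$. Strategies move along segments towards these targets and reach them up to $O(\epsilon_m)$. Hence
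$$|x(t)-x^*|=O\big((\log t)^{-2}\big),\qquad x^*=(y_A^L,x_{A^c}).$$
Awake players best respond at $x^*$ by Lemma 7. The others best respond at all times, and so also in the limit. Thus $x^*$ is a Nash equilibrium of $u$.

Finally, regrets are at most $O((\log t)^{-2})$, whereas $a_i\sim1/\log t$ for awake players. So $D_i$ is eventually zero and $\theta_i$ is eventually constant. For awake players we also have $a_i\to0$, $r_i\to x_i^*$, and $q_i^{\ell\nu}\to P_i(x^*)$. The whole state converges, and its limit is a rest point by continuity of the field. ∎

A constant payoff vector is produced by a game in which the player's payoff depends only on her own action. Theorem 3 therefore also gives convergence to a best response against any constant payoff vector, the asymptotic best-response property proposed in [5].

## 5. Proof of Proposition 4

Suppose a universal dynamic has a bounded trajectory in some game $u$, and let $x^*=\lim x(t)$. The $\omega$-limit set of this trajectory is nonempty, forward invariant, and contained in the closed state space. It therefore contains a trajectory with $x\equiv x^*$.

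Choose an action $b$ with $x^*_{1b}<1$. Define a new game by
$$u_1'(x)=u_1(x^*)+x_{1b}-x^*_{1b},\qquad u_i'=u_i\quad(i\ne1).$$
At $x^*$, every player receives the same input in both games. The trajectory with $x\equiv x^*$ is thus also a trajectory for $u'$. But player 1 gains by switching to $b$, which contradicts universality. ∎

## 6. Scope

The rules use the format and the player's index, and they signal through play. They settle an existence question; I make no claim that they are fast or that they describe human behaviour. Corollary 2 applies only to the first construction. Whether a universal dynamic can be payoff-based and also have a compact state space remains open.
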